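\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\topLas}{\widehat{\fL}}
\newcommand{\atom}{\overline{\fL}}
\newcommand{\std}{\mathsf{std}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\invcode}{\mathsf{invcode}}
\newcommand{\Z}{\mathbb{Z}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\definition}[1]{{\color{darkred}\emph{#1}}}

\title{Connecting Schubert and Lascoux polynomials in all degrees}
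\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu proved that the top degree component of a snowy Lascoux polynomial is the reverse complement of a Schubert polynomial. We extend this connection to entire Lascoux polynomials, in both directions. First, the reverse complement of every Lascoux polynomial becomes Schubert positive after multiplication by $\prod_i(1+x_i)^{d_i}$ if and only if $d_i-d_j\ge j-i-1$ for all $i<j$. For the smallest such exponents we give a rule in terms of Bruhat chains. Second, the substitution $x_i\mapsto 1+x_i$ makes the reverse complement of a Schubert or Grothendieck polynomial Lascoux positive. Each of these expansions has Yu's identity as its extreme degree component.
\end{abstract}

\maketitle

\section{Introduction}

The \definition{Lascoux polynomial} $\fL_\alpha$ of a weak composition $\alpha=(\alpha_1,\dots,\alpha_n)$ is an inhomogeneous polynomial with non-negative coefficients~\cite{Las,BSW}. Its lowest degree component is the \definition{key polynomial} $\kappa_\alpha$. Its highest degree component is the \definition{top Lascoux polynomial} $\topLas_\alpha$ of Pan and Yu~\cite{PY}. One calls $\alpha$ \definition{snowy} if no positive entry is repeated.

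\begin{defn}[\cite{Yu}]
The \definition{reverse complement} of $f(x_1,\dots,x_n)$ is
$$r_{m,n}(f):=(x_1\cdots x_n)^m f(x_n^{-1},\dots,x_1^{-1}).$$
\end{defn}

To a snowy $\alpha$ and an integer $m\ge\max(\alpha)$, Yu~\cite{Yu} attached a permutation $w=\std_{m,n}(\alpha)$ and proved
\begin{equation}\label{EQ: Yu}
r_{m,n}(\topLas_\alpha)=\fS_w,
\end{equation}
where $\fS_w$ is the \definition{Schubert polynomial}. Every permutation arises in this way. This identity sees only one homogeneous component of $\fL_\alpha$. The following results are the closest to ours.
\begin{enumerate}
\item Every top Lascoux polynomial is an integer multiple of a snowy one~\cite{PY}. So~\eqref{EQ: Yu} describes the top component for all $\alpha$, up to a scalar.
\item Setiabrata and St.~Dizier~\cite{SS} shifted the variables \emph{before} reversing. In our sign convention, they proved that $r_{n,n}(\fS_w(1+x_1,\dots,1+x_n))$ is Lascoux positive for vexillary $w\in S_n$, and conjectured this for all $w$. St.~Dizier, Setiabrata and Yu~\cite{SSY} established this positivity for shifted characters of flagged Schur modules. The lowest degree component of their expansion is the key expansion of $\topLas_\alpha$.
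\item Nguyen-Dang and Wang~\cite{NW} realized reverse complements of homogenized Lascoux polynomials by Chern classes on Bott--Samelson varieties. They deduced that the normalized homogenizations are Lorentzian.
\end{enumerate}

We extend~\eqref{EQ: Yu} itself to all degrees. Write $(1+x)^d:=\prod_i(1+x_i)^{d_i}$ and $f(1+x):=f(1+x_1,\dots,1+x_n)$. Our results are the following.
\begin{enumerate}
\item Let $d\in\Z_{\ge0}^n$. The polynomial $(1+x)^d\,r_{m,n}(\fL_\alpha)$ is Schubert positive for \emph{all} weak compositions $\alpha$ if and only if
$$d_i-d_j\ge j-i-1\qquad\text{for all } i<j$$
(Theorem~\ref{T: main}). The same inequalities decide when $x^d\kappa_\alpha$ is always Schubert positive.
\item The smallest solution is $\delta=(n-2,\dots,1,0,0)$. For $d=\delta$, the Schubert coefficients count explicit chains of permutations (Theorem~\ref{T: chains}). If $\alpha$ is snowy, the lowest degree component of this formula is~\eqref{EQ: Yu}.
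\item Let $\alpha$ be snowy, let $w=\std_{m,n}(\alpha)$, and let $\fG_w$ be the Grothendieck polynomial. Then
$$r_{m,n}(\fG_w)(1+x)=\sum_E\fL_{\wt(E)},$$
summed over explicit subdiagrams of the diagram of $\alpha$ (Theorem~\ref{T: Gro}).
\item For the same $\alpha$ and $w$,
$$r_{m,n}(\fS_w)(1+x)=\fL_\alpha+\big(\text{a sum of Lascoux polynomials of smaller degree}\big).$$
The shift by $1$ cannot be replaced by any other real number (Theorem~\ref{T: Schub}).
\end{enumerate}
In (3) and (4) the variables are shifted \emph{after} reversing, and the top degree components give back~\eqref{EQ: Yu}. We have not determined what happens when one shifts on both sides (see Remark~\ref{R: open}).

The paper is organized as follows. We collect background in \S\ref{S: Background}. We prove (1) and (2) in \S\ref{S: Schubert expansion}, where we also treat Lascoux atoms and products. We prove (3) in \S\ref{S: Gro} and (4) in \S\ref{S: Schub}.

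\section{Background}\label{S: Background}

\subsection{Operators and permutations}

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $\partial_i f:=(f-s_if)/(x_i-x_{i+1})$. In a product of operators, a polynomial stands for multiplication by that polynomial, and the rightmost factor acts first. We use
$$\pi_i:=\partial_ix_i,\qquad T_i:=\partial_i\,x_i(1+x_{i+1}),\qquad \theta_i:=T_i-1=x_{i+1}(1+x_i)\,\partial_i,$$
$$\sigma_i:=\partial_i\,(1+x_i),\qquad \Delta_i:=(1+x_i)(1+x_{i+1})\,\partial_i .$$
Each of these families satisfies the braid relations. So $\partial_u,\pi_u,T_u,\theta_u,\sigma_u,\Delta_u$ can be defined from any reduced word of $u\in S_n$. All the operators with index $i$ commute with multiplication by polynomials symmetric in $x_i$ and $x_{i+1}$. We have $T_i(1)=1$ and $T_i^2=T_i$, and
\begin{equation}\label{EQ: atoms}
T_u=\sum_{v\le u}\theta_v,
\end{equation}
where $\le$ is the Bruhat order. Finally, put
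$$\Omega_j:=(1+x_1)\cdots(1+x_j)\qquad(0\le j\le n).$$

Permutations act on weak compositions by $(u\alpha)_{u(i)}=\alpha_i$. A \definition{partition} is a weakly decreasing weak composition. Its \definition{blocks} are the maximal intervals of $[n]$ on which it is constant. If $\alpha$ sorts to the partition $\lambda$, let $u_\alpha$ be the shortest permutation with $u_\alpha\lambda=\alpha$. Equivalently, $u_\alpha\lambda=\alpha$ and $u_\alpha$ is increasing on each block of $\lambda$. For $S\subseteq[n]$, let $e_S$ be its indicator vector.

\subsection{Schubert and Grothendieck polynomials}

Let $\invcode(w)_i:=|\{j>i:w(j)<w(i)\}|$. A permutation is \definition{dominant} if this code is a partition, and then $\fS_w=\fG_w=x^{\invcode(w)}$. The remaining Schubert and \definition{Grothendieck polynomials} are determined by
$$\fS_w=\partial_i\fS_{ws_i},\qquad \fG_w=\partial_i\big((1-x_{i+1})\fG_{ws_i}\big)\qquad\text{if } w(i)<w(i+1).$$
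In this situation $\partial_i\fS_w=0$. The lowest degree component of $\fG_w$ is $\fS_w$. See~\cite{Mac,KM} for these facts. A polynomial is \definition{Schubert positive} if it is a non-negative integer combination of Schubert polynomials. We define key positive and Lascoux positive polynomials in the same way.

Let $t_{pq}$ be the transposition of $p$ and $q$. Write $v\xrightarrow{b}v'$ if $v'=vt_{p_1q_1}\cdots t_{p_lq_l}$ for some $l\ge0$, where $p_1,\dots,p_l$ are distinct, $p_h\le b<q_h$ for all $h$, and each transposition raises the length by one.

\begin{thm}[Pieri rule, \cite{Sot}]\label{T: Pieri}
We have $\Omega_b\,\fS_v=\sum\fS_{v'}$, summed over all $v'$ with $v\xrightarrow{b}v'$.
\end{thm}

The terms with $l=1$ give Monk's rule for $(x_1+\dots+x_b)\fS_v$. In particular, every $\partial_i$ and every $\Omega_b$ preserves Schubert positivity.

\subsection{Key polynomials and Lascoux polynomials}

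If $\alpha$ sorts to $\lambda$, then
$$\kappa_\alpha:=\pi_{u_\alpha}x^\lambda,\qquad \fL_\alpha:=T_{u_\alpha}x^\lambda,\qquad \atom_\alpha:=\theta_{u_\alpha}x^\lambda .$$
The last polynomial is the \definition{Lascoux atom}. We have set the usual parameter $\beta$ to $1$; it can be restored by homogeneity. Appending zeros to $\alpha$ does not change $\fL_\alpha$. The Lascoux polynomials are linearly independent, because their lowest degree components are. Since $T_i$ fixes polynomials symmetric in $x_i$ and $x_{i+1}$,
\begin{equation}\label{EQ: any u}
T_ux^\lambda=\fL_{u\lambda}\qquad\text{for every } u\in S_n \text{ and every partition }\lambda .
\end{equation}
Together with $T_i^2=T_i$, this shows that $T_i$ sends Lascoux polynomials to Lascoux polynomials.

\subsection{The reverse complement}

We abbreviate $r_{m,n}$ to $r$ and always assume $m\ge\max(\alpha)$. Put $r(\alpha):=(m-\alpha_n,\dots,m-\alpha_1)$, so that $r(x^\alpha)=x^{r(\alpha)}$. The definition of $r$ gives two identities of operators on Laurent polynomials:
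\begin{equation}\label{EQ: commute}
r\,x_{n+1-i}=x_i^{-1}\,r,\qquad r\,\partial_{n-i}=x_ix_{i+1}\,\partial_i\,r .
\end{equation}
Hence $r\,\pi_{n-i}=\pi_i\,r$ and $r\,T_{n-i}=\sigma_i\,r$. Replacing each $s_i$ by $s_{n-i}$ in a reduced word of $u_\alpha$ gives a reduced word of $u_{r(\alpha)}$. Therefore
\begin{equation}\label{EQ: reverse Lascoux}
r(\kappa_\alpha)=\kappa_{r(\alpha)},\qquad r(\fL_\alpha)=\sigma_{u_{r(\alpha)}}x^{r(\lambda)} .
\end{equation}

For snowy $\alpha$, the permutation $w=\std_{m,n}(\alpha)$ of~\cite{Yu} is defined as follows. Let $i\in[n]$. If $\alpha_{n+1-i}>0$, then $w(i)=m+1-\alpha_{n+1-i}$. The other $i\in[n]$ receive the values $m+1,m+2,\dots$ in increasing order. After position $n$, the permutation $w$ is increasing. We use two properties from~\cite[\S3]{Yu}.
\begin{itemize}
\item If $\lambda$ is a snowy partition, then $\std_{m,n}(\lambda)$ is dominant with code $r(\lambda)$.
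\item If $\alpha_i<\alpha_{i+1}$, then $w(n-i)<w(n-i+1)$ and $\std_{m,n}(s_i\alpha)=ws_{n-i}$.
\end{itemize}

\begin{lemma}\label{L: shifted}
Let $\alpha$ be snowy, let $\lambda$ be its sorting, and let $w=\std_{m,n}(\alpha)$. Then
$$\fS_w=\partial_{u_{r(\alpha)}}x^{r(\lambda)},\qquad r(\fS_w)(1+x)=\Delta_{u_\alpha}(1+x)^\lambda,\qquad r(\fG_w)(1+x)=T_{u_\alpha}(1+x)^\lambda .$$
\end{lemma}

\begin{proof}
By the two properties, $\fS_w$ and $\fG_w$ arise from $x^{r(\lambda)}$ by applying the operators $\partial_{n-i}$ and $\partial_{n-i}(1-x_{n-i+1})$, respectively, along a reduced word of $u_\alpha$. By~\eqref{EQ: commute}, conjugation by $r$ turns these operators into $x_ix_{i+1}\partial_i$ and $\partial_i\,(x_i-1)x_{i+1}$. The shift $x\mapsto1+x$ commutes with $\partial_i$, so it turns them into $\Delta_i$ and $T_i$.
\end{proof}

\section{Schubert expansion of reversed Lascoux polynomials}\label{S: Schubert expansion}

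In general $r(\fL_\alpha)$ is not Schubert positive. For instance,
$$r_{1,3}(\fL_{(0,1,0)})=x_1+x_1x_2+x_1x_3=\fS_{[2,1]}+\fS_{[2,1,4,3]}-\fS_{[3,1,2]}.$$
This section shows that a factor depending only on $n$ removes all such signs.

\subsection{The admissible exponents}

\begin{defn}
A vector $d\in\Z_{\ge0}^n$ is \definition{admissible} if $d_i-d_j\ge j-i-1$ for all $i<j$.
\end{defn}

The vector $\delta$ with $\delta_i=\max(n-1-i,0)$ is admissible. Taking $j=n$ shows that it is entrywise the smallest admissible vector. An admissible $d$ need not differ from $\delta$ by a partition, as $d=(2,2,0,0)$ shows.

\begin{thm}\label{T: main}
For $d\in\Z_{\ge0}^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] The vector $d$ is admissible.
\item[(b)] The polynomial $(1+x)^d\,r_{m,n}(\fL_\alpha)$ is Schubert positive for all $\alpha\in\Z_{\ge0}^n$ and all $m\ge\max(\alpha)$.
\item[(c)] The polynomial $x^d\kappa_\alpha$ is Schubert positive for all $\alpha\in\Z_{\ge0}^n$.
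\end{enumerate}
\end{thm}

The proof rests on an operator identity. A \definition{word of weight $N$} is a product, in any order, of some of the $\partial_i$ and exactly $N$ factors from $\Omega_0,\dots,\Omega_n$. Repetitions are allowed. Every word preserves Schubert positivity. Keeping track of the weight is what allows an induction on $n$.

\begin{lemma}\label{L: words}
Let $d$ be admissible and let $N=\max_j(d_j+j-1)$. For every $u\in S_n$, the operator $(1+x)^d\sigma_u$ is a sum of words of weight $N$.
\end{lemma}

\begin{proof}
For $n=1$ the operator is $\Omega_1^{d_1}$. Let $n>1$. Put $b=u^{-1}(1)-1$ and $c=s_1s_2\cdots s_b$. Then $u=u'c$, where $u'$ fixes $1$ and the lengths add. Since $x_i$ commutes with $\partial_j$ for $j>i$,
\begin{equation}\label{EQ: run}
\sigma_c=\partial_1\cdots\partial_b\,\Omega_b .
\end{equation}
Repeated use of $(1+x_j)\partial_j=\partial_j(1+x_{j+1})+1$ then gives
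\begin{equation}\label{EQ: spare}
(1+x_1)\,\sigma_c=\partial_1\cdots\partial_b\,\Omega_{b+1}+\sum_{j=1}^b\partial_1\cdots\partial_{j-1}\partial_{j+1}\cdots\partial_b\,\Omega_b .
\end{equation}
So both $\sigma_c$ and $(1+x_1)\sigma_c$ are sums of words of weight $1$. This includes the case $b=0$.

Let $N'=\max_{j\ge2}(d_j+j-2)$. Admissibility gives $d_1\ge N'$, and we have $N=\max(d_1,N'+1)$. As $x_1$ commutes with $\sigma_{u'}$,
$$(1+x)^d\sigma_u=\Big[(1+x_1)^{N'}\prod_{i\ge2}(1+x_i)^{d_i}\,\sigma_{u'}\Big]\cdot\Big[(1+x_1)^{d_1-N'}\sigma_c\Big].$$
By induction, $\prod_{i\ge2}(1+x_i)^{d_i}\sigma_{u'}$ is a sum of words of weight $N'$ in the variables $x_2,\dots,x_n$. Each such word has $N'$ factors of the form $(1+x_2)\cdots(1+x_j)$ with $j\ge1$. Attaching one copy of $1+x_1$ to each turns it into $\Omega_j$. So the first bracket is a sum of words of weight $N'$.

If $d_1=N'$, the second bracket is a word of weight $1$ by~\eqref{EQ: run}. If $d_1>N'$, it equals $\Omega_1^{d_1-N'-1}\cdot(1+x_1)\sigma_c$, which is a sum of words of weight $d_1-N'$ by~\eqref{EQ: spare}. In both cases the total weight is $N$.
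\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
Assume (a). The monomial $x^{r(\lambda)}$ is the Schubert polynomial of a dominant permutation. So (b) follows from~\eqref{EQ: reverse Lascoux} and Lemma~\ref{L: words}.

Assume (b). The top degree component of $(1+x)^dr(\fL_\alpha)$ is $x^d\kappa_{r(\alpha)}$. Every weak composition is of the form $r(\alpha)$, so (c) holds.

Assume (c). Taking $\alpha=0$ shows that $x^d$ is Schubert positive. Then no $\partial_ix^d$ has a negative coefficient, so $d$ is a partition. Fix $i<j$ and let $\alpha=e_{[i]\cup\{j\}}$, so that $\kappa_\alpha=x_1\cdots x_i(x_{i+1}+\dots+x_j)$. Let $v$ be the dominant permutation with code $\mu=d+e_{[i]}$. Then
$$x^d\kappa_\alpha=(x_1+\dots+x_j)\fS_v-(x_1+\dots+x_i)\fS_v .$$
Suppose that $v(q)>v(i)$ for some $q$ with $i<q\le j$, and take the smallest such $q$. Then $\ell(vt_{iq})=\ell(v)+1$. By Monk's rule, $\fS_{vt_{iq}}$ occurs in the second product and not in the first. This contradicts (c). Hence $v(i)$ exceeds $v(i+1),\dots,v(j)$. It therefore also exceeds the $\mu_j$ entries after position $j$ that are smaller than $v(j)$. Thus $\mu_i\ge(j-i)+\mu_j$, which says $d_i-d_j\ge j-i-1$.
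\end{proof}

\subsection{A chain formula}

We now make the expansion explicit for $d=\delta$. Let $\gamma=r(\alpha)$, and for $a\in[n-1]$ put
$$b_a:=a-1+|\{j>a:\gamma_j>\gamma_a\}|,\qquad c_a:=s_as_{a+1}\cdots s_{b_a}.$$
Here $c_a$ is the identity if $b_a=a-1$. Iterating the factorization $u=u'c$ from Lemma~\ref{L: words} gives $u_\gamma=c_{n-1}\cdots c_2c_1$, and the lengths add. The same reduced word underlies the row bundles of~\cite{NW}.

\begin{defn}
An \definition{$\alpha$-chain} is a sequence of permutations $v_0,v_1',v_1,\dots,v_{n-1}',v_{n-1}$ such that $v_0$ is dominant with code $r(\lambda)$ and, for each $a\in[n-1]$,
$$v_{a-1}\xrightarrow{b_a}v_a',\qquad v_a=v_a'c_a^{-1},\qquad \ell(v_a)=\ell(v_a')-\ell(c_a).$$
\end{defn}

\begin{thm}\label{T: chains}
For every weak composition $\alpha$,
$$(1+x)^\delta\,r_{m,n}(\fL_\alpha)=\sum_{\alpha\text{-chains}}\fS_{v_{n-1}} .$$
If $\alpha$ is snowy, there is a unique $\alpha$-chain for which $\ell(v_{n-1})$ is minimal, and it ends at $\std_{m,n}(\alpha)$.
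\end{thm}

\begin{proof}
As in~\eqref{EQ: run}, we have $\Omega_{a-1}\sigma_{c_a}=\partial_{c_a}\Omega_{b_a}$. The factor $\Omega_{a-1}$ commutes with $\sigma_{c_{a'}}$ for $a'\ge a$. Since $(1+x)^\delta=\Omega_0\Omega_1\cdots\Omega_{n-2}$, equation~\eqref{EQ: reverse Lascoux} gives
$$(1+x)^\delta\,r(\fL_\alpha)=(\partial_{c_{n-1}}\Omega_{b_{n-1}})\cdots(\partial_{c_1}\Omega_{b_1})\,x^{r(\lambda)} .$$
Now apply Theorem~\ref{T: Pieri} and the action of $\partial_i$ on Schubert polynomials.

The length of $v_{n-1}$ is at least $\ell(v_0)-\ell(u_\gamma)$, with equality exactly when $v_a'=v_{a-1}$ for all $a$. The contribution of such chains is $\partial_{u_\gamma}x^{r(\lambda)}$. For snowy $\alpha$ this is $\fS_{\std_{m,n}(\alpha)}$ by Lemma~\ref{L: shifted}.
\end{proof}

The lowest degree component of the left hand side is $r(\topLas_\alpha)$. So Theorem~\ref{T: chains} contains~\eqref{EQ: Yu}.

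\begin{exa}
Let $m=1$ and $n=3$. For $\alpha=(0,1,0)$ we have $v_0=[2,3,1]$, $b_1=0$ and $b_2=2$. The permutation $v_2'$ can be $[2,3,1]$, $[2,4,1,3]$ or $[3,4,1,2]$. Therefore
$$(1+x_1)\,r(\fL_{(0,1,0)})=\fS_{[2,1]}+\fS_{[2,1,4,3]}+\fS_{[3,1,4,2]} .$$
For $\alpha=(0,1,1)$, which is not snowy, we have $r(\fL_\alpha)=2+x_1+x_2+x_3$ and
$$(1+x_1)\,r(\fL_{(0,1,1)})=2\fS_{\mathrm{id}}+2\fS_{[2,1]}+\fS_{[1,2,4,3]}+\fS_{[2,1,4,3]} .$$
\end{exa}

\subsection{Atoms and products}

For Lascoux atoms the inequalities become stricter.

\begin{prop}
Let $d\in\Z_{\ge0}^n$. The polynomial $(1+x)^d\,r_{m,n}(\atom_\alpha)$ is Schubert positive for all $\alpha$ and all $m\ge\max(\alpha)$ if and only if $d_1>d_2>\dots>d_n$.
\end{prop}

\begin{proof}
We have $r\,\theta_{n-i}=(\sigma_i-1)\,r=(1+x_{i+1})\partial_i\,r$. The product of the operators $(1+x_{i+1})\partial_i$ along $c_a$ is $\Omega_a^{-1}\Omega_{b_a+1}\partial_{c_a}$. Moreover, $\Omega_a$ commutes with the operators belonging to $c_{a'}$ for $a'>a$. Hence
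$$\Omega_1\cdots\Omega_{n-1}\,r(\atom_\alpha)=(\Omega_{b_{n-1}+1}\partial_{c_{n-1}})\cdots(\Omega_{b_1+1}\partial_{c_1})\,x^{r(\lambda)},$$
which is Schubert positive. If $d$ is strictly decreasing, then $(1+x)^d$ is $\Omega_1\cdots\Omega_{n-1}$ times further factors $\Omega_j$.

Conversely, take $m=1$ and $r(\alpha)=e_{[i-1]\cup\{i+1\}}$. Then $r(\atom_\alpha)=x_1\cdots x_{i-1}(1+x_{i+1})$. So the monomial $x^dx_1\cdots x_{i-1}x_{i+1}$ is Schubert positive, and its exponent is a partition. This gives $d_i>d_{i+1}$.
\end{proof}

Yu used~\eqref{EQ: Yu} to show that products of top Lascoux polynomials expand positively. For entire Lascoux polynomials the situation is worse: Hodges~\cite{Hod} showed that a product of two key polynomials need not even be a positive sum of Demazure atoms. A factor depending only on $n$ restores positivity.

\begin{cor}
Let $\alpha,\gamma\in\Z_{\ge0}^n$ and $m\ge\max(\alpha)+\max(\gamma)$. Then $(1+x)^{2\delta}\,r_{m,n}(\fL_\alpha\fL_\gamma)$ and $x^{2\delta}\kappa_\alpha\kappa_\gamma$ are Schubert positive. In particular, they are key positive.
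\end{cor}

\begin{proof}
Write $m=m_1+m_2$ with $m_1\ge\max(\alpha)$ and $m_2\ge\max(\gamma)$. Then $r_{m,n}(\fL_\alpha\fL_\gamma)=r_{m_1,n}(\fL_\alpha)\,r_{m_2,n}(\fL_\gamma)$. Now use Theorem~\ref{T: main}, the non-negativity of the Schubert structure constants, and the key positivity of Schubert polynomials~\cite{RS}.
\end{proof}

\section{Lascoux expansion of reversed Grothendieck polynomials}\label{S: Gro}

We turn to the opposite direction, and begin with a multiplication rule. For $S\subseteq[n]$, put
$$\phi_S:=\prod_{i\in S}x_i\prod_{i\in[n]\setminus S}(1+x_i).$$
Given a partition $\lambda$, call $S$ \definition{$\lambda$-initial} if it meets every block of $\lambda$ in an initial segment, possibly empty. If $I$ is a block with $I\setminus S=\{p,\dots,q\}\neq\emptyset$, put $p_I:=p$ and $y_I:=s_{q-1}\cdots s_{p+1}s_p$.

\begin{lemma}\label{L: blocks}
If $S$ is $\lambda$-initial, then
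$$\phi_S\,x^\lambda=\sum_Z\Big(\prod_{I\in Z}T_{y_I}\Big)\Big(x^{\lambda+e_S}\prod_{I\in Z}x_{p_I}\Big),$$
where $Z$ ranges over the sets of blocks not contained in $S$. The exponent of each monomial on the right is a partition, so each summand is a Lascoux polynomial.
\end{lemma}

\begin{proof}
One checks that $T_i$ sends $1+x_i$ to $(1+x_i)(1+x_{i+1})$. By induction,
$$(1+x_p)\cdots(1+x_q)=T_{y_I}(1+x_p)=1+T_{y_I}(x_p).$$
The operator $T_{y_I}$ commutes with $x^{\lambda+e_S}$ and with everything that involves only other blocks. Multiplying over all blocks gives the formula. Each exponent is obtained from $\lambda$ by adding $1$ on an initial segment of every block, so it is a partition.
\end{proof}

The next statement is a Pieri rule. Orelowitz and Yu~\cite{OY} give a tableau rule for the product of $\fL_\gamma$ with any stable Grothendieck polynomial, which covers this product. We need it in the following form.

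\begin{cor}\label{C: Pieri}
For $\gamma\in\Z_{\ge0}^n$ we have $\Omega_n\fL_\gamma=\sum_U\fL_{\gamma+e_U}$, where $U$ ranges over the subsets of $\{i:\gamma_{i'}\ne\gamma_i\text{ for all }i'>i\}$.
\end{cor}

\begin{proof}
Let $\gamma$ sort to $\lambda$. Apply $T_{u_\gamma}$, which commutes with $\Omega_n$, to Lemma~\ref{L: blocks} with $S=\emptyset$. The permutation $y=\prod_{I\in Z}y_I$ fixes $\lambda$, so $T_{u_\gamma}T_y=T_{u_\gamma y}$. It sends $p_I$ to $\max(I)$, and $u_\gamma$ sends $\max(I)$ to the last position of $\gamma$ carrying the value of that block. The result follows from~\eqref{EQ: any u}.
\end{proof}

Let $D(\alpha):=\{(i,j):1\le j\le\alpha_i\}$, where $(i,j)$ is the cell in row $i$ and column $j$. For $E\subseteq D(\alpha)$, let $\wt(E)_i$ be the number of cells of $E$ in row $i$.

\begin{defn}
A subset $E\subseteq D(\alpha)$ is \definition{separated} if the following holds. Whenever $(i,j)\in E$ and $(i',j)\in D(\alpha)$ with $i'>i$, rows $i$ and $i'$ of $E$ have different numbers of cells strictly to the right of column $j$.
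\end{defn}

The whole diagram $D(\alpha)$ is separated exactly when $\alpha$ is snowy.

\begin{thm}\label{T: Gro}
Let $\alpha$ be snowy and let $w=\std_{m,n}(\alpha)$. Then
$$r_{m,n}(\fG_w)(1+x)=\sum_{E\subseteq D(\alpha)\text{ separated}}\fL_{\wt(E)} .$$
The term $E=D(\alpha)$ is $\fL_\alpha$, and all other terms have smaller degree.
\end{thm}

For instance, let $\alpha=(1,2)$ and $m=n=2$, so that $w$ is the identity. A subset is separated unless it contains $(1,1)$ and omits $(2,2)$. We obtain
$$(1+x_1)^2(1+x_2)^2=1+2\fL_{(0,1)}+\fL_{(0,2)}+\fL_{(1,1)}+\fL_{(1,2)} .$$

\begin{proof}
Put $P_\alpha:=T_{u_\alpha}(1+x)^\lambda$. By Lemma~\ref{L: shifted}, the formula follows once we show that $P_\alpha=\sum_E\fL_{\wt(E)}$. We prove this for all weak compositions, by induction on $\max(\alpha)$. The case $\alpha=0$ is clear.

Let $i_1<\dots<i_k$ be the positions of the positive entries of $\alpha$, and let $\alpha'=(\alpha_{i_1}-1,\dots,\alpha_{i_k}-1)$. Let $g\in S_n$ send each $h\in[k]$ to $i_h$ and be increasing on $[n]\setminus[k]$. Then $T_gT_v=T_{gv}$ for all $v\in S_k$, and $u_\alpha=gu_{\alpha'}$. Hence
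$$P_\alpha=T_g\big(\Omega_kP_{\alpha'}\big).$$
By induction, $P_{\alpha'}$ is the sum of $\fL_{\wt(E')}$ over the separated $E'\subseteq D(\alpha')$. Corollary~\ref{C: Pieri}, in $k$ variables, replaces each term by $\sum_U\fL_{\wt(E')+e_U}$. By~\eqref{EQ: any u}, the operator $T_g$ then moves the $h$-th entry of each index to position $i_h$.

To a pair $(E',U)$ associate
$$E=\{(i_h,j+1):(h,j)\in E'\}\cup\{(i_h,1):h\in U\}.$$
The separation condition on $E$ in the columns after the first says that $E'$ is separated. In the first column it is the condition on $U$ from Corollary~\ref{C: Pieri}. So this is a bijection onto the separated subsets of $D(\alpha)$, and the formula follows.

Finally, the top degree component of $r(\fG_w)(1+x)$ is $r(\fS_w)=\topLas_\alpha$. So the sum of the terms with $E\ne D(\alpha)$ has smaller degree than $\fL_\alpha$. These terms have non-negative coefficients, so each of them has smaller degree.
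\end{proof}

\begin{rem}
By Knutson and Miller~\cite{KM}, the $n\times m$ matrix Schubert variety of $w$, graded by rows, has Hilbert series $\fG_w(1-z_1,\dots,1-z_n)/\prod_i(1-z_i)^m$. The substitution $z_{n+1-i}=x_i/(1+x_i)$ turns this series into $r(\fG_w)(1+x)$. So Theorem~\ref{T: Gro} expands the Hilbert series into Lascoux polynomials, and~\eqref{EQ: Yu} is the resulting formula for the multidegree.
\end{rem}

\section{Lascoux expansion of reversed Schubert polynomials}\label{S: Schub}

In this section we keep the Schubert polynomial of~\eqref{EQ: Yu} and only shift the variables.

\begin{thm}\label{T: Schub}
Let $\alpha$ be snowy and let $w=\std_{m,n}(\alpha)$. Then
$$r_{m,n}(\fS_w)(1+x)=\fL_\alpha+\sum_\gamma a_\gamma\fL_\gamma,$$
where the $a_\gamma$ are non-negative integers and the sum is over $\gamma$ with $\deg\fL_\gamma<\deg\fL_\alpha$.

Moreover, $s=1$ is the only real number such that $r_{m,n}(\fS_w)(s+x_1,\dots,s+x_n)$ is a non-negative combination of Lascoux polynomials for all such $\alpha$, $m$ and $n$.
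\end{thm}

For instance, $\alpha=(0,2)$ and $m=n=2$ give $w=[1,3,2]$ and $r(\fS_w)=x_1x_2(x_1+x_2)$. A direct computation shows
\begin{equation}\label{EQ: shift}
r(\fS_w)(s+x_1,s+x_2)=2s^3+3s^2\fL_{(0,1)}+s\fL_{(0,2)}+(1-s)\big(3s\fL_{(1,1)}+\fL_{(1,2)}-\fL_{(2,2)}\big).
\end{equation}
At $s=1$ this is $2+3\fL_{(0,1)}+\fL_{(0,2)}$.

\subsection{A Chevalley formula}

The next lemma is a minuscule case of the Pittie--Ram formula~\cite{PR}, written in the variables $x_i/(1+x_i)$. We use Deodhar's lemma~\cite{Deo} (see also~\cite{LLM}): if a coset of a standard parabolic subgroup contains an element $\le u$, then its elements that are $\le u$ have a greatest element.

\begin{lemma}\label{L: Chevalley}
Let $\gamma$ sort to $\lambda$, let $u=u_\gamma$, and let $0\le k\le n$. There is a family of $\lambda$-initial sets $S$, and there are permutations $v_S$ with $v_S(S)=[k]$, such that
$$\phi_{[k]}\,\fL_\gamma=\sum_ST_{v_S}\big(\phi_S\,x^\lambda\big).$$
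The set $S=u^{-1}([k])$ belongs to the family, and for it $v_S=u$.
\end{lemma}

\begin{proof}
For a $k$-subset $S$, let $g_S$ be the permutation that sends $S$ to $[k]$ and is increasing on $S$ and on its complement. It is the shortest element of the coset $\{v:v(S)=[k]\}=Wg_S$, where $W=S_k\times S_{n-k}$.

Suppose $i\notin S$ and $i+1\in S$, and let $S'=s_iS$. Then $g_S=g_{S'}s_i$, and the lengths add. We also have $\phi_{S'}\theta_i=T_i\phi_S$. Indeed, both sides equal $x_ix_{i+1}(1+x_i)(1+x_{i+1})\partial_i$ times the factors of $\phi_S$ in the other variables. By induction, $\phi_{[k]}\theta_{g_S}=T_{g_S}\phi_S$. Since $\phi_{[k]}$ is $W$-invariant,
\begin{equation}\label{EQ: coset}
\phi_{[k]}\,\theta_{pg_S}=\theta_p\,T_{g_S}\,\phi_S\qquad\text{for }p\in W.
\end{equation}

Now expand $\fL_\gamma=\sum_{v\le u}\theta_vx^\lambda$ by~\eqref{EQ: atoms}, and group the terms by cosets. If $S$ is not $\lambda$-initial, there is an $i$ as above with $\lambda_i=\lambda_{i+1}$. Then $\theta_{g_S}x^\lambda=0$, and the coset contributes nothing.

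Let $S$ be $\lambda$-initial, and suppose that its coset contains an element $\le u$. Let $v_S=p_Sg_S$ be the greatest one. The elements of the coset that are $\le u$ are then the $pg_S$ with $p\le p_S$. By~\eqref{EQ: coset} and~\eqref{EQ: atoms}, they contribute $T_{p_S}T_{g_S}(\phi_Sx^\lambda)=T_{v_S}(\phi_Sx^\lambda)$.

Finally, $u^{-1}([k])$ is $\lambda$-initial because $u$ is increasing on blocks. The greatest element $\le u$ of its coset is $u$.
\end{proof}

\begin{rem}
Lemmas~\ref{L: blocks} and~\ref{L: Chevalley} imply that multiplication by $\phi_{[k]}$ preserves Lascoux positivity. This was conjectured in~\cite{SS}. A positivity theorem of this kind is established in~\cite{SSY} using punched tableaux, and we claim no novelty for it. We need the explicit summands of Lemma~\ref{L: Chevalley}, since some of them must be shown to vanish.
\end{rem}

\subsection{Inserting a zero}

\begin{prop}\label{P: insert}
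Let $\gamma\in\Z_{\ge0}^{n-1}$ and $a\in[n]$. Then $\Delta_a\Delta_{a+1}\cdots\Delta_{n-1}\fL_\gamma$ is Lascoux positive. If $\gamma$ is snowy and $\gamma_a,\dots,\gamma_{n-1}$ are positive, then $\fL_{(\gamma_1,\dots,\gamma_{a-1},0,\gamma_a,\dots,\gamma_{n-1})}$ occurs in its expansion.
\end{prop}

\begin{proof}
The case $a=n$ is trivial, so let $a<n$. Put $c=s_a\cdots s_{n-1}$ and $X=x_1\cdots x_{n-1}$. In this proof, $\phi_S$ is formed in the variables $x_1,\dots,x_{n-1}$. On Laurent polynomials we have $\Delta_i=T_i\,(1+x_i)x_i^{-1}$, and $x_i$ commutes with $T_j$ for $j>i$. Hence
$$\Delta_a\cdots\Delta_{n-1}=T_c\,X^{-1}\phi_{[a-1]} .$$
Apply Lemma~\ref{L: Chevalley} in $n-1$ variables. For $v\in S_{n-1}$, the operator $T_v$ commutes with $X^{-1}$, and $T_cT_v=T_{cv}$. Therefore
$$\Delta_a\cdots\Delta_{n-1}\fL_\gamma=\sum_ST_{cv_S}\big(X^{-1}\phi_S\,x^\lambda\big).$$
We consider two kinds of summands.
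\begin{itemize}
\item Suppose $\lambda_{n-1}>0$ or $n-1\in S$. Since $S$ is $\lambda$-initial, all $n-1$ entries of $\lambda+e_S$ are positive. So all the monomials on the right of Lemma~\ref{L: blocks} are divisible by $X$. Thus $X^{-1}\phi_Sx^\lambda$ is Lascoux positive, and so is the summand.
\item Suppose $\lambda_{n-1}=0$ and $n-1\notin S$. Then $v_S(n-1)\ge a$. So $v=cv_S$ satisfies $v(n-1)=v_S(n-1)+1>a=v(n)$, and $T_v=T_{vs_{n-1}}T_{n-1}$. Now $X^{-1}\phi_Sx^\lambda$ is $(1+x_{n-1})x_{n-1}^{-1}$ times a Laurent polynomial in $x_1,\dots,x_{n-2}$. Since
$$T_{n-1}\big((1+x_{n-1})x_{n-1}^{-1}\big)=\partial_{n-1}\big((1+x_{n-1})(1+x_n)\big)=0,$$
the summand vanishes.
\end{itemize}
This proves positivity.

For the second claim, take $S=u_\gamma^{-1}([a-1])$, so that $v_S=u_\gamma$. By the hypothesis on $\gamma$, each $i\in[n-1]\setminus S$ forms a block by itself and has $\lambda_i>0$. So this summand is of the first kind. In Lemma~\ref{L: blocks}, let $Z$ consist of all these blocks. The corresponding term of $X^{-1}\phi_Sx^\lambda$ is $x^\lambda$. By~\eqref{EQ: any u}, $T_{cu_\gamma}x^\lambda$ is the stated Lascoux polynomial.
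\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: Schub}]
Put $Q_\alpha:=\Delta_{u_\alpha}(1+x)^\lambda$, which equals $r(\fS_w)(1+x)$ by Lemma~\ref{L: shifted}. We show by induction on $n+\sum_i\alpha_i$ that $Q_\alpha-\fL_\alpha$ is Lascoux positive. For $\alpha=0$ this difference is zero.

If $\alpha$ has no zero entry, let $\gamma=\alpha-e_{[n]}$. Its entries are distinct, so it is snowy, and $Q_\alpha=\Omega_nQ_\gamma$. By Corollary~\ref{C: Pieri}, multiplication by $\Omega_n$ preserves Lascoux positivity, and $\fL_\alpha$ occurs in $\Omega_n\fL_\gamma$.

Otherwise, let $a$ be the position of the last zero of $\alpha$, and let $\gamma$ be obtained by deleting that entry. Then $u_\alpha=s_a\cdots s_{n-1}u_\gamma$, and the lengths add. So $Q_\alpha=\Delta_a\cdots\Delta_{n-1}Q_\gamma$, and Proposition~\ref{P: insert} completes the induction.

The top degree component of $Q_\alpha$ is $r(\fS_w)=\topLas_\alpha$. As in Theorem~\ref{T: Gro}, every Lascoux polynomial in $Q_\alpha-\fL_\alpha$ therefore has smaller degree than $\fL_\alpha$.

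Finally, in~\eqref{EQ: shift} the coefficients of $\fL_{(1,2)}$ and $\fL_{(2,2)}$ are $1-s$ and $s-1$. They are both non-negative only if $s=1$.
\end{proof}

\begin{rem}\label{R: open}
One may shift the variables by $t$ before applying $r_{m,n}$ and by $s$ afterwards. The theorem of~\cite{SSY} gives Lascoux positivity for $(s,t)=(0,1)$, and Theorem~\ref{T: Schub} settles the whole line $t=0$. We have not determined all pairs $(s,t)$ for which positivity always holds. We also do not have a closed rule for the coefficients $a_\gamma$ like the one in Theorem~\ref{T: Gro}; the proof computes them by a positive recursion.
\end{rem}

\end{document}
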